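\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\upshape\bfseries Proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\HH{\mathbb H}
\def\A{\mathcal A}\def\D{\mathcal D}\def\ep{\varepsilon}\def\z{\zeta}

\begin{document}
\centerline{\bf\Large Level crossings of the quartic oscillator and Painlev\'e II:}
\centerline{\bf\Large the sharp form of the Shapiro--Tater conjecture}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract.}
\smallskip
Let $D_n(t)$ be the discriminant of the algebraic spectrum of
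$y''=(x^4+tx^2+2(n+1)x+\Lambda)y$, and let $Y_n(t)$ be the Vorob'ev--Yablonskii polynomial. For every $n$ we label the zeros of both polynomials by the same triples of integers, and we prove that the zeros of $D_n$ are simple. We bound the distance between equally labelled zeros uniformly, up to the edges and corners of the triangle that they fill. The largest distance from a zero of $D_n$ to the zeros of $Y_n$ is asymptotic to $\delta n^{-2/15}$ with $\delta>0$. The proofs rest on an exact positivity property of grafted ideal hexagons.

\tableofcontents

\section{Introduction and results}
For each integer $n\ge1$ the second Painlev\'e equation $u''=2u^3+tu+n$ has the rational solution $u_n=(\log Y_{n-1}/Y_n)'$. The Vorob'ev--Yablonskii polynomials $Y_n$ have degree $n(n+1)/2$ and are defined by
\[
Y_0=1,\qquad Y_1=t,\qquad Y_{n+1}Y_{n-1}=tY_n^2-4\big(Y_nY_n''-(Y_n')^2\big).
\]
After division by $n^{2/3}$ their zeros fill a curvilinear triangle, the \emph{elliptic region}, with a corner at $s_0=-3\cdot2^{-1/3}$ \cite{BM14,BM15,BB15}.

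A second family of points comes from the oscillator
\begin{equation}\label{ode}
y''=V(x)y,\qquad V(x)=x^4+tx^2+2Jx+\Lambda .
\end{equation}
For $J=n+1$ it has a solution $p(x)e^{x^3/3+tx/2}$, with $p$ a polynomial, exactly when $\lambda=\Lambda-t^2/4$ is an eigenvalue of
\begin{equation}\label{op}
p\mapsto p''+(2x^2+t)p'-2nxp
\end{equation}
on the polynomials of degree at most $n$ \cite{BB98}. Let $C_n(t,\lambda)$ be the characteristic polynomial of \eqref{op}, and $D_n(t)$ its discriminant in $\lambda$. The zeros of $D_n$ are the \emph{level crossings}.

Shapiro and Tater \cite[Conjectures 2 and 3]{ST22}, whose parameter is $-2^{-1/3}t$, conjectured that the zeros of $D_n$ and $Y_n$ come in close pairs and fill the same triangle. They measured the closeness by
\[
d(n)=\max_{D_n(t)=0}\ \min_{Y_n(a)=0}|t-a| .
\]
From computations for $n\le40$ they expected $d(n)$ to grow slowly, possibly to a limit.

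The closest earlier work is that of Bertola, Chavez-Heredia and Grava \cite{BCG}, who derived leading-order quantization conditions for both sets by exact WKB analysis. Their Theorem 5.7 states that the rescaled lattices agree to $O(n^{-2})$ within distance $O(n^{-1})$ of the origin. They also show that the lattices have the same local geometry in the bulk, and give an argument, which they call semi-rigorous, that the level crossings stay in the elliptic region. Their analysis needs separated turning points, so it does not reach the edges and corners, and it gives no bound on $d(n)$. Guzzetti and Rachenkov \cite{GR26} recently found an exact correspondence between a singular sextic oscillator and Painlev\'e IV. In the quartic case there is no such identity, since $D_2\propto t^3+27/8$ while $Y_2=t^3+4$.

\paragraph{Detailed results.}
Let $\HH$ and $\Pi$ be the upper and right half-planes. The labels are the $n(n+1)/2$ triples $k\in\Z_{\ge0}^3$ with $k_1+k_2+k_3=n-1$. Put
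\[
N=n+\tfrac12,\qquad \kappa=k+(\tfrac12,\tfrac12,\tfrac12),\qquad
\ell(z)=\frac1{2\pi i}\Big(\log z,\ \log\frac1{1-z},\ \log\frac{z-1}{z}\Big),\quad z\in\HH,
\]
with principal logarithms. Then $0<\Re\ell_j<\frac12$ and $\ell_1+\ell_2+\ell_3=\frac12$.

\begin{theorem}\label{thmA}
There is a holomorphic function $T:\Pi^3\to\C$ with the following properties for every $n\ge1$.
\begin{enumerate}
\item The numbers $a_k=T(\kappa)$ are distinct and are the zeros of $Y_n$.
\item The function $z\mapsto T(\kappa+\ell(z))$ has exactly one critical point in $\HH$. The critical values $t_k$ are distinct and are the zeros of $D_n$. In particular all zeros of $D_n$ are simple.
\end{enumerate}
\end{theorem}

The main result is the next one.

\begin{theorem}\label{thmB}
Let $m_1\ge m_2\ge m_3$ be the entries of $\kappa$ in decreasing order.
\begin{enumerate}
\item There is an absolute constant $C$ such that for all $n$ and $k$
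\begin{equation}\label{main}
|t_k-a_k|\le C\,n^{-2/15}\,m_2^{-1/5}\,\log\log\frac{16m_2}{m_3}.
\end{equation}
The opposite inequality, with another constant, holds when $m_2/m_3$ exceeds an absolute constant.
\item There are constants $0<\delta\le\delta^*<\infty$ such that
\[
\lim_{n\to\infty}n^{2/15}d(n)=\delta,\qquad \lim_{n\to\infty}n^{2/15}\max_k|t_k-a_k|=\delta^* .
\]
\end{enumerate}
\end{theorem}

So the conjectured pairing exists for all the zeros, and $d(n)$ tends to $0$ instead of growing. The rate is set by the corners. Along the edges the distance has order $n^{-1/3}\log\log n$, and in the bulk it is $O(n^{-1/3})$. The third theorem describes the bulk.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item The sets $\{n^{-2/3}t_k\}$ and $\{n^{-2/3}a_k\}$ have the same Hausdorff limit, and their normalized counting measures have the same weak limit.
\item For $\kappa/N$ in a compact subset of the open simplex,
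$t_k-a_k=N^{-1/3}\D(\kappa/N)+O(n^{-4/3})$, with $\D$ given by \eqref{drift}.
\item There is $c>0$ such that, for large $n$ and $|a_k|\le cn^{2/3}$,
\[
t_k=\Big(1-\frac1{6n+3}\Big)a_k+O\big(n^{-5/3}|a_k|^2\big).
\]
\end{enumerate}
\end{theorem}

With $s_k=N^{-2/3}a_k$ and $\beta$ fixed, part 3 gives
\[
(n+\beta)^{-2/3}t_k-s_k=\frac{1-4\beta}{6n}\,s_k+O\big(|s_k|^2/n\big).
\]
For $\beta=1$ and $s_k=O(1/n)$ this is \cite[Theorem 5.7]{BCG}. For $\beta=0$ the leading error is three times smaller, which explains near the origin the better fit observed in \cite[Appendix B]{BCG}. For $\beta=1/4$ the discrepancy in the same window is $O(n^{-3})$.

We do not evaluate $\delta$, and we do not claim that $a_k$ is always the zero of $Y_n$ nearest to $t_k$. The part of \cite[Conjecture 3]{ST22} about the support of the limiting eigenvalue distribution is not treated.

The argument is arranged as follows.
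\begin{enumerate}
\item Section \ref{link} expresses both problems through asymptotic values. This use of Nevanlinna's theory goes back to Masoero \cite{Ma10} and Masoero--Roffelsen \cite{MR18} for Painlev\'e poles, and to Eremenko--Gabrielov \cite{EG12} for the quartic oscillator.
\item Section \ref{hex} defines $T$ by grafting an ideal hexagon, a construction studied by Gupta and Mj \cite{GM21}. The key fact is that the three partial derivatives of $T$ form a positively oriented triangle. It is an analogue, for an irregular singularity, of the transversality theorems of Faltings \cite{Fa83}, Scannell--Wolf \cite{SW02} and Dumas--Wolf \cite{DW08}.
\item Section \ref{quant} turns the quantization conditions of \cite{BCG} into an exact fixed point problem and proves Theorem \ref{thmA}.
\item Section \ref{lattices} proves Theorems \ref{thmB} and \ref{thmC}. The estimates it needs are in Appendix \ref{app}. They use the Thurston metric \cite{KP94}; for compact surfaces, comparisons of a similar kind are due to Dumas \cite{Du07}.
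\end{enumerate}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The index $j\in\{1,2,3\}$ is cyclic.

\section{Link to Painlev\'e}\label{link}
Let $\infty_\nu$, $\nu\in\Z/6$, be the direction $\arg x=\nu\pi/3$, and put $\Theta=x^3/3+tx/2+J\log x$. By \cite{Si75}, equation \eqref{ode} has solutions $y_\nu$, entire in $(x,t,J,\Lambda)$, with
\begin{equation}\label{sib}
y_\nu=x^{-1}\exp\big((-1)^{\nu+1}\Theta\big)\,\big(1+O(x^{-1})\big)
\end{equation}
in closed subsectors of $|\arg x-\nu\pi/3|<\pi/2$, locally uniformly in the parameters. A ratio $f$ of two independent solutions has Schwarzian derivative $\{f,x\}=-2V$. It has a limit $c_\nu\in\mathbb P^1$ towards $\infty_\nu$, and $c_\nu=c_{\nu'}$ if and only if $y_\nu$ and $y_{\nu'}$ are proportional.

\begin{lemma}\label{crit}
(a) If $J=n+1$ and $c_1=c_3=c_5$, then $C_n(t,\Lambda-t^2/4)=0$.

(b) If $J=n+\frac12$ and $c_{\nu+3}=c_\nu$ for all $\nu$, then $Y_n(t)=0$.
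\end{lemma}
\begin{proof}
Part (a) is \cite[Proposition 3.2]{BCG}. For (b), the Stokes multipliers $\mathsf s_\nu$ are defined by $y_{\nu+1}=y_{\nu-1}+\mathsf s_\nu y_\nu$. The hypothesis says that $\mathsf s_\nu\mathsf s_{\nu+1}=-1$, so after a diagonal gauge transformation all multipliers equal $i$. These are the Stokes data of $u_n$ \cite{BM14}. If \eqref{ode} with $J=n+\frac12$ has the Stokes data of $u_n$, then $t$ is a pole of $u_n$ with residue $-1$; see \cite[Proposition 2.3 and Section 5.1]{BCG}, which follow \cite{IN86,Ma10}. Such poles are zeros of $Y_n$.
\end{proof}

We also record that
\begin{equation}\label{deg}
\deg D_n=n(n+1)/2 .
\end{equation}
Indeed, replace $x$ by $t^{1/2}x$ in \eqref{op} and divide by $t^{1/2}$. As $t\to\infty$ the operator tends to $(2x^2+1)\partial_x-2nx$, whose eigenvalues $i\sqrt2\,(n-2q)$, $0\le q\le n$, are distinct.

\section{A study of grafted hexagons}\label{hex}
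\subsection{Construction}
Let $\Delta\subset\HH$ be the ideal triangle with vertices $0,1,\infty$. Its sides, numbered and oriented clockwise, are $(0,\infty)$, $(\infty,1)$, $(1,0)$. Put
\[
u_1=u,\qquad u_2=\frac1{1-u},\qquad u_3=\frac{u-1}u,\qquad \z_j=\log(-iu_j).
\]
Then $u_j$ sends the start of side $j$, its end and the opposite vertex to $0,\infty,1$. In the coordinate $\z=\xi+i\eta$ of a side, the side is $\eta=0$, the triangle lies in $\eta\le0$, and the hyperbolic metric is $|d\z|/\cos\eta$. Near the vertex where side $j$ ends,
\begin{equation}\label{cusp}
\z_j+\z_{j+1}=-\log(1+ie^{-\z_j}).
\end{equation}

Given $w\in\Pi^3$, take four copies $\Delta_0,\dots,\Delta_3$ of $\Delta$. To side $j$ of $\Delta_0$ attach the strip
$S_j=\{0\le\Im\z_j\le2\pi\Re w_j\}$. To the other edge of $S_j$ attach a side of $\Delta_j$, whose coordinate $\tilde\z_j$ is given by
\begin{equation}\label{glue}
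\z_j+\tilde\z_j=2\pi iw_j .
\end{equation}
To each of the six remaining sides attach the half-plane $\eta\ge0$. We call the strips and half-planes the \emph{flat pieces}. The resulting surface $X_w$ is simply connected. It carries the complete $C^1$ \emph{Thurston metric}, which is hyperbolic on the triangles and equals $|d\z|$ on the flat pieces.

The charts $u$ and $e^\z$ differ by M\"obius maps, so the chart $u$ of $\Delta_0$ continues to a local homeomorphism $f:X_w\to\mathbb P^1$. Each of the six ideal vertices gives a logarithmic singularity of $f^{-1}$. There are no other singularities, because outside these six logarithmic tracts the complete metric is bounded by a multiple of the pulled-back spherical metric. By Nevanlinna's theorem \cite{Ne32} (see also \cite[Theorem 1.2]{GM21}), $X_w$ is conformally $\C$, the Schwarzian derivative of $f$ is a quartic polynomial, and the tracts correspond in cyclic order to the directions $\infty_\nu$.

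Call the vertex of $\Delta_j$ that is not on $S_j$ its \emph{tip}. There is a unique coordinate $x$ on $X_w$ such that $-\frac12\{f,x\}$ has the form $V$ in \eqref{ode} and the tip of $\Delta_1$ is $\infty_3$. The tips of $\Delta_2,\Delta_3$ are then $\infty_1,\infty_5$. We denote the coefficients of $V$ by $t=T(w)$, $J(w)$, $\Lambda(w)$, and the Thurston metric by $\rho(x)|dx|$.

\subsection{Stokes phenomenon}
If a side runs from $\infty_\nu$ to $\infty_{\nu'}$, then $e^\z$ is a multiple of $y_\nu/y_{\nu'}$. By \eqref{sib}, a curve in a tract along which $\Im\z$ is bounded is asymptotic to the corresponding ray, and in each end of a flat piece, and in the adjoining cusp,
\begin{equation}\label{asy}
\z=\pm2\Theta+\mathrm{const}+O(x^{-1}).
\end{equation}
On a half-plane $\nu'=\nu-1$, so a single expansion holds throughout, with sign $(-1)^{\nu+1}$.

By \eqref{glue}, the value of the chart $u_j$ of $\Delta_0$ at the tip of $\Delta_j$ is
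\begin{equation}\label{tip}
-e^{2\pi iw_j}.
\end{equation}

\begin{lemma}\label{basic}
$T$ and $\Lambda$ are holomorphic on $\Pi^3$, and $J=w_1+w_2+w_3$. Moreover
\begin{equation}\label{sym}
T(w_3,w_1,w_2)=e^{2\pi i/3}T(w),\qquad T(\bar w_1,\bar w_3,\bar w_2)=\overline{T(w)}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $w^0$. Map $X_{w^0}$ to $X_w$ by the identity on the triangles and half-planes, and by $\z\mapsto\z+i\eta\,(w_j-w_j^0)/\Re w_j^0$ on $S_j$. This map is quasiconformal, and its Beltrami coefficient is holomorphic in $w$. By \cite{AB60} there is a uniformizing coordinate of $X_w$ which, on $\Delta_0$, is holomorphic in $(u,w)$. Hence the Schwarzian derivative is holomorphic in $w$, and so is a local choice of the affine change that brings it to the form \eqref{ode}. The direction of the tip of $\Delta_1$ is locally constant, by the uniformity in \eqref{sib}. This proves holomorphy.

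For $\nu\in\Z$ let $\chi_\nu$ be the coordinate of the half-plane from $\infty_\nu$ to $\infty_{\nu-1}$. Continuing $\Theta$ counterclockwise, write $(-1)^{\nu+1}\chi_\nu=2\Theta+K_\nu+o(1)$. By \eqref{cusp} and \eqref{glue}, towards $\infty_\nu$ the sum $\chi_\nu+\chi_{\nu+1}$ tends to $0$ if $\nu$ is odd. It tends to $-2\pi i(w_j+w_{j+1})$ if $\nu$ is the even vertex shared by $S_j$ and $S_{j+1}$. So $K_{\nu+6}-K_\nu=-4\pi i\sum w_j$. One turn adds $4\pi iJ$ to $2\Theta$, hence $J=\sum w_j$.

Relabelling the strips cyclically replaces $x$ by $e^{-2\pi i/3}x$. The reflection $\z\mapsto-\bar\z$ that preserves $S_1$ replaces $x$ by $\bar x$. This gives \eqref{sym}.
\end{proof}

The chart of a triangle is the ratio of solutions with limits $0,1,\infty$ in three given directions. So it is holomorphic in $w$, and \eqref{asy} may be differentiated in $w$ and in $x$.

\subsection{Positivity}
Put $P_j=\partial T/\partial w_j$, and let $\A=\frac12\sum_j\Im(\bar P_jP_{j+1})$ be the signed area of the triangle $P_1P_2P_3$. Let $\gamma_j$ be the middle line of $S_j$, oriented by increasing $\Re\z_j$. Let $F$ be the set of points of flat pieces at distance at least $\frac12$ from the boundary of their piece.

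\begin{theorem}\label{pos}
For every $w\in\Pi^3$,
\begin{equation}\label{PA}
P_j=2\int_{\gamma_j}\Big(\frac{dx}{d\z_j}\Big)^2d\z_j,\qquad
\A\gtrsim\iint_F\rho^{-4}\,d\xi\,d\eta>0 .
\end{equation}
Every tangent vector $\dot w\ne0$ with $\dot T=\dot J=0$ has $\dot\Lambda\ne0$.
\end{theorem}
\begin{proof}
A dot denotes the derivative along $\dot w$ at fixed $x$. Put $\beta_j=2\pi i\dot w_j$.

\emph{The formula for $P_j$.} The lines $\gamma_j$ cut the plane into four domains $\Omega_p\supset\Delta_p$. On $\Omega_p$ put $v_p=\dot u/\partial_xu$, where $u$ is the chart of $\Delta_p$. This function is holomorphic and equals $\dot\z/\partial_x\z$ for each side of $\Delta_p$. By \eqref{asy}, $v_p=\dot T/(2x)+o(1/x)$ at infinity. By \eqref{glue}, $v_0-v_j=\beta_j/\partial_x\z_j$ on $\gamma_j$, which has $\Omega_0$ on its right. Adding Cauchy's theorem for the four domains gives
$\pi i\dot T=\sum_j\beta_j\int_{\gamma_j}dx/\partial_x\z_j$. This is the first formula.

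\emph{Boundary values.} Now let $\dot w\ne0$ satisfy $\dot T=\dot J=0$; such a vector exists. For each of the twelve sides let $g=\dot\z$, regarded as a function of $\z$. By \eqref{asy} it has finite limits $g(\pm\infty)$, and $dg=O(x^{-2})dx$. Varying the identity $\{e^\z,x\}=-2V$ gives
\begin{equation}\label{third}
g'-g'''=2\dot\Lambda\,(dx/d\z)^2 .
\end{equation}
Let $g_j$ and $\tilde g_j=\beta_j-g_j$ belong to $\z_j$ and $\tilde\z_j$. Integrating \eqref{third} along $\gamma_j$ gives $g_j(+\infty)-g_j(-\infty)=\dot\Lambda P_j$.

By \eqref{cusp}, at each cusp the limits of $g$ for the two adjacent sides add up to zero. On a half-plane $g(+\infty)=g(-\infty)$. Going around $\Delta_j$ we get $\tilde g_j(+\infty)+\tilde g_j(-\infty)=0$, so
$g_j(\pm\infty)=\beta_j\pm\frac12\dot\Lambda P_j$. The cusps of $\Delta_0$ and $\sum\beta_j=0$ now give
\[
\beta_j=\tfrac12\dot\Lambda\,(P_{j+1}-P_{j+2}).
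\]
Hence $\dot\Lambda\ne0$, and we normalize $\dot\Lambda=1$.

\emph{The area.} For each side put $I(g)=\int_{\eta=0}\Im(\bar g\,dg)$. On a triangle the function $|\dot u|^2/(\Im u)^2$ is subharmonic, because its logarithm is. In the coordinate of a side it equals $|g|^2/\cos^2\eta$, so its outward flux through that side is $-2I(g)$. The flux through a cross-cut of a cusp tends to zero. Therefore the sum of all twelve numbers $I(g)$ is at most $0$.

On the flat pieces, Stokes' theorem gives
\[
I(g)=2\iint|g'|^2\ \text{ for a half-plane},\qquad
I(g_j)+I(\tilde g_j)=2\iint_{S_j}|g_j'|^2+\Im(\bar\beta_jP_j).
\]
Since $\sum_j\Im(\bar\beta_jP_j)=-2\A$, the area $\A$ is at least the integral of $|g'|^2$ over the nine flat pieces. At a point of $F$, by \eqref{third} and Cauchy's estimates, $4\rho^{-4}=|g'-g'''|^2$ is at most a constant times the integral of $|g'|^2$ over the disc of radius $\frac12$ about that point. Integrating over $F$ finishes the proof.
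\end{proof}

By Theorem \ref{pos} the function
\[
\sigma=\frac{P_3-P_1}{P_2-P_1},\qquad \Im\sigma=\frac{2\A}{|P_2-P_1|^2},
\]
maps $\Pi^3$ holomorphically into $\HH$. It is an exact counterpart of the period ratio in \cite{BCG}. The common kernel of $dT$ and $dJ$ is spanned by $(1-\sigma,\sigma,-1)$. The Schwarz--Pick lemma for the polydisc gives
\begin{equation}\label{SP}
\frac{|\dot\sigma|}{\Im\sigma}\le\max_j\frac{|\dot w_j|}{\Re w_j}.
\end{equation}
The sizes of the $P_j$ are given by the next proposition, which is proved in Appendix \ref{appsize}.

\begin{proposition}\label{size}
Let $\Re w_j\ge\frac14$ for all $j$.

(a) We have $|P_j|\lesssim1$ and $\A\gtrsim|w|^{-2/3}$.

(b) Put $m_j=|w_j|$. Suppose that $m_j\le K\Re w_j$, $m_3\le Km_2$ and $m_2\le Km_1$. Put
\[
\ep=m_1^{-2/15}m_2^{-1/5},\qquad L=\log(2+m_2/m_3).
\]
Then, with constants depending only on $K$,
\[
|P_1|\lesssim m_1^{-1/3}\lesssim\ep,\qquad |P_2-P_1|\asymp\ep,\qquad |\sigma|\asymp\Im\sigma\asymp L .
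\]
\end{proposition}

\section{Quantization conditions}\label{quant}
\subsection{The Jimbo--Miwa case}
For real $J$ let $\mathcal S_J=\{r\in\R^3:r_j>\frac14,\ \sum r_j=J\}$. Let $\mathcal P=\{h\in\R^3:\sum h_j=0\}$, with area form $h\wedge h'=h_1h_2'-h_2h_1'$.

\begin{lemma}\label{graph}
Fix $t\in\C$. For each $r\in\mathcal S_J$ there is exactly one $b(r)\in\mathcal P$ with $T(r+ib(r))=t$, and it depends smoothly on $r$. The derivative $\dot b$ in any direction $h\in\mathcal P\setminus\{0\}$ satisfies $h\wedge\dot b>0$. In particular $T$ is injective on $\mathcal S_J$.
\end{lemma}
\begin{proof}
The Jacobian of the map $b\mapsto T(r+ib)$ from $\mathcal P$ to $\C$ is a nonzero constant times $\A$. By Proposition \ref{size}(a) the inverse of its differential has norm $\lesssim|r+ib|^{2/3}$. Hadamard's global inverse function theorem, which requires at most linear growth of this norm, shows that the map is a diffeomorphism.

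The vector $\dot w=h+i\dot b$ is annihilated by $dT$ and $dJ$, so it equals $c\,(1-\sigma,\sigma,-1)$ with $c\ne0$. Hence $h\wedge\dot b=\Im(\overline{\dot w_1}\dot w_2)=|c|^2\Im\sigma>0$. So $h\wedge b$ increases strictly along segments of direction $h$, and $b$ vanishes at no more than one point of the convex set $\mathcal S_J$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmA}, part 1]
At $w=\kappa$ we have $J=n+\frac12$, and the three values \eqref{tip} equal $1$. So the tip of $\Delta_j$ and the vertex of $\Delta_0$ opposite to side $j$ have the same asymptotic value. This says that $c_{\nu+3}=c_\nu$, and $Y_n(a_k)=0$ by Lemma \ref{crit}(b). The $a_k$ are distinct by Lemma \ref{graph}, and their number is $\deg Y_n$.
\end{proof}

\subsection{The Shapiro--Tater case}
We have
\begin{equation}\label{ellp}
\ell'(z)=\frac{(1-z,\ z,\ -1)}{2\pi i\,z(1-z)},\qquad |\ell_j'(z)|\le\frac1{2\pi\Im z}.
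\end{equation}
Let $\kappa\in\C^3$ satisfy $\Re\kappa_j\ge\frac12$. By \eqref{SP} and \eqref{ellp}, the map
\[
\phi_\kappa:\HH\to\HH,\qquad\phi_\kappa(z)=\sigma(\kappa+\ell(z)),
\]
contracts the hyperbolic metric by the factor $(2\pi\min_j\Re\kappa_j)^{-1}\le1/\pi$. It therefore has a unique fixed point $z_\kappa$, which is holomorphic in $\kappa$. The equation $z=\phi_\kappa(z)$ is the exact form of the quantization conditions of \cite{BCG}.

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmA}, part 2]
On the curve $w=\kappa+\ell(z)$ we have $J=n+1$, and the values \eqref{tip} are $z$, $1/(1-z)$, $(z-1)/z$. These are the values of $u_1,u_2,u_3$ at $u=z$. Thus $c_1=c_3=c_5$, and $C_n(T,\Lambda-T^2/4)=0$ along the curve. By \eqref{ellp},
\[
\frac d{dz}T(\kappa+\ell(z))=\frac{(P_2-P_1)\,(z-\phi_\kappa(z))}{2\pi i\,z(1-z)},
\]
so $z_\kappa$ is the only critical point. There $\dot T=0$, and $\dot\Lambda\ne0$ by Theorem \ref{pos}. Differentiating $C_n=0$ gives $\partial_\lambda C_n=0$. Hence $D_n(t_k)=0$.

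To see that the $t_k$ are distinct, fix $t$ and consider
\[
\mathcal K(w)=w-\ell(\sigma(w))
\]
on the graph $w=r+ib(r)$, $r\in\mathcal S_{n+1}$, of Lemma \ref{graph}. Differentiate in a direction $h\neq0$. Both $\dot w$ and $\ell'(\sigma)$ are multiples of $(1-\sigma,\sigma,-1)$, so $\ell'(\sigma)\dot\sigma=\alpha\dot w$ for some $\alpha\in\C$. By \eqref{ellp} and \eqref{SP},
\[
|\alpha|\max_j|\dot w_j|\le\frac{|\dot\sigma|}{2\pi\Im\sigma}\le\frac2\pi\max_j|\dot w_j| .
\]
Thus $|\alpha|<1$, and
\[
h\wedge\Im\dot{\mathcal K}=h\wedge\Im\big((1-\alpha)(h+i\dot b)\big)=\Re(1-\alpha)\;h\wedge\dot b>0 .
\]
So $\Im\mathcal K$ vanishes at no more than one point of the graph. If $t_k=t$, then $\kappa+\ell(z_\kappa)$ lies on the graph, and $\mathcal K$ takes the real value $\kappa$ there. Hence $t$ determines $k$. By \eqref{deg}, the $t_k$ are all the zeros of $D_n$ and they are simple.
\end{proof}

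The symmetries \eqref{sym} act on $\sigma$ by $z\mapsto(z-1)/z$ and $z\mapsto1/\bar z$, and they act on $\ell(z)$ as they do on $w$. So permuting the entries of $k$ applies the same rotation or reflection to $a_k$ and $t_k$.

\section{Analysis of the two lattices}\label{lattices}
\subsection{The uniform estimate}
\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmB}, part 1]
By symmetry assume $\kappa_j=m_j$. Let $\ep$ and $L$ be as in Proposition \ref{size}(b), and note that $m_1\asymp n$. If $|z|\asymp\Im z\asymp L$, then
\begin{equation}\label{ellsize}
|\ell_1(z)|+|\ell_2(z)|\lesssim\log(2+L)\lesssim m_2,\qquad |\ell_3(z)|\lesssim1/L .
\end{equation}
In particular $|\ell_j(z)|\lesssim\kappa_j$ and $\Re\ell_j(z)>0$.

This applies to $z_0=\sigma(\kappa)$. By \eqref{SP} the hyperbolic distance from $z_0$ to $\phi_\kappa(z_0)$ is bounded, and hence so is the distance from $z_0$ to $z_\kappa$. Thus \eqref{ellsize} holds for $\ell=\ell(z_\kappa)$. Proposition \ref{size}(b) applies along the segment from $\kappa$ to $\kappa+\ell$, with comparable $\ep$ and $L$. Since $\sum\ell_j=\frac12$,
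\begin{equation}\label{seg}
t_k-a_k=\int_0^1\Big[\tfrac12P_1+(P_2-P_1)(\ell_2+\sigma\ell_3)\Big](\kappa+s\ell)\,ds=O\big(\ep\log(2+L)\big).
\end{equation}
This is \eqref{main}.

If $L\to\infty$, then $|\ell_j|/\kappa_j\to0$ for each $j$. By Cauchy's estimates on the polydisc $|w_j-\kappa_j|\le\kappa_j/2$, the function $P_2-P_1$ is constant along the segment up to a factor $1+o(1)$. Also $|\ell_2|\sim(\log L)/2\pi$, while $P_1=O(\ep)$ and $\sigma\ell_3=O(1)$. So \eqref{seg} gives $|t_k-a_k|\asymp\ep\log L$.
\end{proof}

\subsection{The elliptic region}
Let $\mu_0=(\frac13,\frac13,\frac13)$. For $Q=x^4+sx^2+2Jx+E$ near $x^4+2x$, let $\tau_0$ be the zero near $0$ and let $\tau_1,\tau_2,\tau_3$ be the others, numbered clockwise from the negative axis. Put
\[
Z_j(s,J,E)=\frac1{\pi i}\int_{\tau_0}^{\tau_j}\sqrt Q\,dx,
\]
along straight segments, with signs chosen so that $Z(0,1,0)=\mu_0$. The following is proved in Appendix \ref{appbulk}.

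\begin{proposition}\label{bulk}
The local inverse of $Z$ at $\mu_0$ continues holomorphically to $\Pi^3$. Its first component $T_0$ is homogeneous of degree $2/3$, and
\[
T_N(\mu):=N^{-2/3}T(N\mu)=T_0(\mu)+O(1/N)
\]
locally uniformly on $\Pi^3$ as $N\to+\infty$.
\end{proposition}

Put $p_j=\partial T_0/\partial\mu_j$ and $\sigma_0=(p_3-p_1)/(p_2-p_1)$. Proposition \ref{size}(b) shows that $p_2\ne p_1$ and $\sigma_0\in\HH$. Define
\begin{equation}\label{drift}
\D(\mu)=\sum_jp_j(\mu)\,\ell_j(\sigma_0(\mu)).
\end{equation}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmC}, parts 1 and 2]
Let $\mu$ be real with $\sum\mu_j=1$ and $\mu_j\ge1/2N$. Proposition \ref{size}(b) gives
$|\nabla T_N(\mu)|\lesssim(\min_j\mu_j)^{-1/5}$. So replacing $\mu$ by $(1-\vartheta)\mu+\vartheta\mu_0$ changes $T_N$ by $O(\vartheta^{4/5})$, and the same holds for $T_0$. Hence $T_0$ extends continuously to the closed simplex, and
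\[
\max_k|N^{-2/3}a_k-T_0(\kappa/N)|\to0 .
\]
By \eqref{main} the same is true of $t_k$. This proves part 1. The limit set is the image of the closed simplex under $T_0$, and the limit measure is the image of the uniform measure. Being the limit of the zeros of $Y_n$, this set is the closed elliptic region of \cite{BM14,BB15}.

Next let $\kappa=N\mu$ with $\mu$ in a compact subset of $\Pi^3$. By Cauchy's estimates, $P_j=N^{-1/3}(p_j(\mu)+O(1/N))$ at bounded distance from $\kappa$. So $\phi_\kappa=\sigma_0(\mu)+O(1/N)$ on compact subsets of $\HH$, and $z_\kappa=\sigma_0(\mu)+O(1/N)$. Therefore
\begin{equation}\label{DN}
\D_N(\mu):=N^{1/3}\big[T(\kappa+\ell(z_\kappa))-T(\kappa)\big]=\D(\mu)+O(1/N),
\end{equation}
which contains part 2.
\end{proof}

\paragraph{Near the origin.}
\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmC}, part 3]
On the diagonal $w_1=w_2=w_3$, the symmetry \eqref{sym} gives $T=0$ and $\sigma=e^{i\pi/3}$. Also $\ell(e^{i\pi/3})=\frac12\mu_0$. So $T_N$, $\D_N$, $T_0$ and $\D$ all vanish at $\mu_0$.

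By \eqref{ellp}, $\sum_jp_j\ell_j'(\sigma_0)=0$. Hence the derivative of $\D$ at $\mu_0$ in a direction $h$ is
\[
\tfrac12\sum_j\mu_{0,j}\,\partial_j(\partial_hT_0)=-\tfrac16\,\partial_hT_0,
\]
by Euler's identity for $\partial_hT_0$, which has degree $-\frac13$. Thus $\D+T_0/6$ vanishes to second order at $\mu_0$. The estimate \eqref{DN} holds on a complex neighbourhood of $\mu_0$, so
\[
|\D_N(\mu)+T_N(\mu)/6|\lesssim|\mu-\mu_0|^2+|\mu-\mu_0|/N .
\]
For $\mu=\kappa/N$ either $\mu=\mu_0$ or $|\mu-\mu_0|\gtrsim1/N$, and the right side is $O(|\mu-\mu_0|^2)$.

Since $\sigma_0\in\HH$, for large $N$ the map $T_N$ is uniformly bi-Lipschitz on a fixed small disc about $\mu_0$ in the real simplex. The image contains a fixed disc about $0$. By Lemma \ref{graph}, every label with $|a_k|\le cn^{2/3}$ has $\mu$ in the small disc, and so $|\mu-\mu_0|\asymp N^{-2/3}|a_k|$. Multiplying the last estimate by $N^{-1/3}$ gives the claim.
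\end{proof}

\subsection{Near the corners}
Near a corner the quartic potential degenerates to a cubic one, in agreement with the appearance of Painlev\'e I in \cite{BM15}.

\begin{lemma}\label{corner}
As $J\to+\infty$, the function
$J^{2/15}\big[T(J-w_2-w_3,w_2,w_3)-s_0J^{2/3}\big]$
converges to a holomorphic function $B(w_2,w_3)$, locally uniformly for $\Re w_2,\Re w_3>\frac14$.
\end{lemma}
\begin{proof}
Fix $w_2,w_3$. In the construction of $X_w$, replace $S_1$ and everything beyond it by a half-plane. The new surface has five logarithmic singularities. So it is a plane with a coordinate $\hat x$ in which the potential is $W=\hat x^3+A\hat x+A'$.

Cutting the new half-plane at height $2\pi\Re w_1$ leaves a domain of $X_w$, and these domains exhaust the $\hat x$-plane. Thus $x(\hat x)$ is univalent on discs whose radii tend to infinity. Put $\lambda=x'(0)$. By Koebe's distortion theorem, $(x(\hat x)-x(0))/\lambda\to\hat x$ locally uniformly. The chain rule for Schwarzian derivatives then gives $\lambda^2V(x(0)+\lambda\hat x)\to W(\hat x)$.

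By Hurwitz's theorem $V''$ has a zero $x_*=x(0)+o(\lambda)$. At any zero $x_*$ of $V''$,
\begin{equation}\label{infl}
T=-6x_*^2,\qquad V(x_*+y)=y^4+4x_*y^3+(2J-8x_*^3)y+V(x_*).
\end{equation}
Comparing coefficients gives $\lambda\to0$, $4x_*\lambda^5\to1$ and $\lambda^3(2J-8x_*^3)\to A$. It follows that $4x_*^3\sim J$ and $\lambda^{-15}\sim16J$. Since $T^3=s_0^3(4x_*^3)^2$,
\[
T=\omega s_0\Big[J^{2/3}-\tfrac13J^{-1/3}\lambda^{-3}\big(A+o(1)\big)\Big],\qquad\omega^3=1 .
\]
By Proposition \ref{size}(b), $T$ differs by $O(J^{-2/15})$ from $T(J-2,1,1)$, locally uniformly in $w_2,w_3$. The latter number is real by \eqref{sym}, so $\omega=1$ for large $J$. Hence the fifth power of the function in the lemma converges. That function is continuous in $J$, so it converges too. It is locally bounded in $w_2,w_3$, and Vitali's theorem completes the proof.
\end{proof}

Fix $\mathbf k=(k_2,k_3)$ and let $n\to\infty$. By Lemma \ref{corner} and Proposition \ref{size}(b), $\sigma\to\partial_3B/\partial_2B\in\HH$. So the contractions $\phi_\kappa$ converge locally uniformly, and their fixed points converge. As $J^{2/3}-n^{2/3}=O(n^{-1/3})$, the limits
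\begin{equation}\label{lim}
a^\infty_{\mathbf k}=\lim n^{2/15}(a_k-s_0n^{2/3}),\qquad t^\infty_{\mathbf k}=\lim n^{2/15}(t_k-s_0n^{2/3})
\end{equation}
exist. The next lemma, proved in Appendix \ref{appexcl}, says that no other zeros of $Y_n$ appear on this scale.

\begin{lemma}\label{excl}
If $a_k=s_0n^{2/3}+O(n^{-2/15})$ along a sequence of labels with $n\to\infty$, then $k_2$ and $k_3$ are bounded.
\end{lemma}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{thmB}, part 2]
By \eqref{main}, $n^{2/15}|t_k-a_k|$ is bounded, and it tends to zero uniformly as $m_2\to\infty$. Up to symmetry, the labels with $m_2$ below a given bound come from finitely many $\mathbf k$. So \eqref{lim} and Lemma \ref{excl} show that the two limits exist and equal
\[
\delta=\sup_{\mathbf k}\inf_{\mathbf k'}|t^\infty_{\mathbf k}-a^\infty_{\mathbf k'}|,\qquad
\delta^*=\sup_{\mathbf k}|t^\infty_{\mathbf k}-a^\infty_{\mathbf k}|<\infty .
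\]

It remains to prove that $\delta>0$. Fix a large odd integer $q$ and take $\kappa_3=m$, $\kappa_2=qm$, so that $L=\log(2+q)$. Below, $o(1)$ refers to $m\to\infty$ with $n/m\to\infty$. Put $z_0=\sigma(\kappa)$ and
\[
G(h)=\frac{T(\kappa+h)-T(\kappa)}{(P_2-P_1)(\kappa)} .
\]
By Proposition \ref{size}(b) and Cauchy's estimates, $P_1=o(\ep)$ and the second derivatives of $T$ near $\kappa$ are $O(\ep L/m)$. So $G(h)=h_2+z_0h_3+o(1)$ for bounded $h\in\C^3$. By \eqref{SP} and the contraction property, $z_\kappa=z_0+o(1)$. Therefore
\[
G(\ell(z_\kappa))=G_0+o(1),\qquad G_0=\ell_2(z_0)+z_0\ell_3(z_0),\qquad \Im G_0=\frac{\log L}{2\pi}+O(1).
\]
Since $\Im z_0\asymp L$, we may choose $q$ so that $3<\Im G_0<\Im z_0-3$.

The ellipse $\mathcal E=\{h\in\mathcal P:|h_2+z_0h_3-G_0|\le2\}$ then lies in the strip $0<h_3<1$ and contains no integer point. Fix $m$ so large that the errors $o(1)$ are below $\frac12$ for all large $n$. By a winding number argument, $G(\mathcal E)$ contains the unit disc about $G(\ell(z_\kappa))$. So $T(\kappa+\mathcal E)$ contains the disc about $t_k$ of radius $|P_2-P_1|\asymp n^{-2/15}$. As $T$ is injective on $\mathcal S_N$, this disc contains no zero of $Y_n$. Hence $\delta>0$.
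\end{proof}

\appendix
\section{Estimates for the Thurston metric}\label{app}
Assume throughout that $\Re w_j\ge\frac14$. Let $o_p\in\C$ be the centre $u=e^{i\pi/3}$ of $\Delta_p$, put $r_p=1/\rho(o_p)$, and let $d_\rho$ be the Thurston distance.

The flat pieces have width at least $\pi/2$. So the function $x(u)$ of each triangle extends to $\HH$, and the function $x(\z)$ of each flat piece extends to its $\pi/2$-neighbourhood. These extensions invert $f$, so they are univalent on $\HH$ and on discs of radius $\pi/2$ respectively. A univalent function on a disc of radius $R$ satisfies $|x''/x'|\le4/R$ (Bieberbach) and $|\{x,\z\}|\le6/R^2$ (Kraus--Nehari) at the centre. We also have $2V(dx/du)^2=\{x,u\}$ and $4V(dx/d\z)^2=1+2\{x,\z\}$. It follows that
\begin{equation}\label{koebe}
|\nabla(1/\rho)|\le3,\qquad |V|\lesssim\rho^2,\qquad 4V\,(dx/d\z)^2=1+O(\eta_*^{-2}).
\end{equation}
The last estimate holds in a flat piece, at distance $\eta_*$ from its boundary.

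\begin{lemma}\label{prod}
With absolute constants, $\rho(x)\asymp\prod_{p=0}^3(|x-o_p|+r_p)^{1/2}$.
\end{lemma}
\begin{proof}
Let $\varpi_p$ be hyperbolic area on $\Delta_p$ divided by $\pi$, a probability measure. Put $U_p(x)=\int\log|x-x'|\,d\varpi_p(x')$. We claim that
\begin{equation}\label{Up}
U_p(x)=\log(|x-o_p|+r_p)+O(1).
\end{equation}
By \eqref{koebe}, the function $x'\mapsto\log(|x-x'|+1/\rho(x'))$ is $4$-Lipschitz for $d_\rho$. The integral of $d_\rho(\cdot,o_p)$ against $\varpi_p$ is an absolute constant. So the integral of this function is $\log(|x-o_p|+r_p)+O(1)$. It exceeds $U_p(x)$ by
\[
\int\log\Big(1+\frac1{\rho(x')|x-x'|}\Big)d\varpi_p(x').
\]
Where $\rho(x')|x-x'|\ge\frac16$ the integrand is bounded. On the remaining set, \eqref{koebe} gives $\rho(x')\asymp\rho(x)$ and $|x-x'|\lesssim1/\rho(x)$, so its contribution is bounded too. This proves \eqref{Up}.

The density $\rho$ is $C^1$, and the Laplacian of $\log\rho$ is $\rho^2$ on the triangles and $0$ elsewhere. Hence $\log\rho-\frac12\sum_pU_p$ is harmonic on $\C$. By \eqref{asy}, $\rho\sim2|x|^2$ at infinity. So this harmonic function is bounded by an absolute constant near infinity, and therefore everywhere.
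\end{proof}

Put
\[
\varrho_p(r)=\prod_{q=0}^3\big(r+r_p+|o_p-o_q|\big)^{1/2},\qquad\Psi_p(r)=r\varrho_p(r).
\]
For $c\ge1$ we have $c\le\Psi_p(cr)/\Psi_p(r)\le c^3$.

\begin{lemma}\label{geo}
(a) $\rho(x)\lesssim\varrho_p(|x-o_p|)$, and the two sides are comparable if $o_p$ is a centre nearest to $x$. In particular $\Psi_p(r_p)\asymp1$ and $r_p\lesssim1$.

(b) $d_\rho(x,o_p)\asymp\Psi_p(|x-o_p|)$.

(c) $|P_j|\lesssim\sum_p\int_{\operatorname{dist}(o_p,\gamma_j)}^\infty dr/\varrho_p(r)$, where $\operatorname{dist}$ is Euclidean distance.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{prod} and $|r_p-r_q|\le3|o_p-o_q|$.

For (b) let $r=|x-o_p|$. The straight segment gives the upper bound. The radii in $[r/2,r]$ that differ by at least $r/20$ from every $|o_q-o_p|$ form a set of measure at least $r/5$. On the circles about $o_p$ with these radii $\rho\gtrsim\varrho_p(r)$, and every path from $o_p$ to $x$ crosses them all.

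For (c), collapsing the flat pieces along the lines $\xi=\mathrm{const}$ is a $1$-Lipschitz map onto an ideal hyperbolic hexagon. It sends $\gamma_j$ isometrically to a geodesic, so $\gamma_j$ minimizes length. Consider the points of $\gamma_j$ with nearest centre $o_p$ and $r\le|x-o_p|\le2r$. Their $d_\rho$-diameter, and hence their total $\rho$-length, is $\lesssim\Psi_p(r)$. They contribute $\lesssim\Psi_p(r)/\varrho_p(r)^2=r/\varrho_p(r)$ to $\int_{\gamma_j}|dx|/\rho$. Sum over dyadic $r$ and use \eqref{PA}.
\end{proof}

\subsection{Proof of Proposition \ref{size}}\label{appsize}
Put $R_j=|o_j-o_0|$. By construction $2\pi\Re w_j\le d_\rho(o_0,o_j)\le2\pi|w_j|+O(1)$.

(a) We have $\varrho_p(r)\ge r^2$ and $\varrho_p(0)\asymp1/r_p\gtrsim1$. So $|P_j|\lesssim1$ by Lemma \ref{geo}(c). The square $|\xi|\le|w|$, $1\le\eta\le1+|w|$ in one of the half-planes lies at $d_\rho$-distance $O(|w|)$ from $o_0$, and so do all the centres. By Lemma \ref{geo}(b) they lie at Euclidean distance $O(|w|^{1/3})$ from $o_0$. Hence $\rho\lesssim|w|^{2/3}$ on the square, and \eqref{PA} gives $\A\gtrsim|w|^{2-8/3}$.

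(b) Now $\Psi_0(R_j)\asymp m_j\gtrsim\Psi_0(r_0)$, so $R_1\gtrsim R_2\gtrsim R_3\gtrsim r_0$. The three relations read $R_1^3\asymp m_1$, $R_2^{5/2}R_1^{1/2}\asymp m_2$ and $R_3^2(R_1R_2)^{1/2}\asymp m_3$. Therefore
\begin{equation}\label{R}
R_1\asymp m_1^{1/3},\quad R_2\asymp m_2^{2/5}m_1^{-1/15},\quad (R_1R_2)^{-1/2}\asymp\ep,\quad R_2^2\asymp\ep m_2,\quad R_3^2\asymp\ep m_3 .
\end{equation}

Within Euclidean distance $O(R_q)$ of $o_0$ we have $\rho\lesssim m_q/R_q$. So a point of this region is at Euclidean distance $\gtrsim R_q$ from every point separated from it by half of the strip $S_q$. This gives
\begin{equation}\label{sep}
|o_p-o_q|\gtrsim R_q\quad(1\le q<p),\qquad \operatorname{dist}(o_p,\gamma_j)\gtrsim R_j\quad(\text{all }p,j).
\end{equation}
For the second bound use $q=p$ if $1\le p<j$, and $q=j$ otherwise. By \eqref{sep} and Lemma \ref{geo}(c), with some $c>0$,
\[
|P_j|\lesssim\int_{cR_j}^\infty\frac{dr}{\sqrt{r(r+R_1)(r+R_2)(r+R_3)}} .
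\]
Hence $|P_1|\lesssim1/R_1$, $|P_2|\lesssim\ep$ and $|P_3|\lesssim\ep L$.

For $R_3\lesssim r\lesssim R_2$ we have $\varrho_0(r)\asymp r/\ep$ and $\Psi_0(r)\asymp r^2/\ep$. A point of $S_2$ with $|\z_2|\lesssim m_2$ has $d_\rho$-distance $O(|\z_2|+m_3)$ from $o_0$. So at this point $\rho^2\lesssim(|\z_2|+m_3)/\ep$. Integrating over $|\xi|\le m_2$, $\frac12\le\eta\le2\pi\Re w_2-\frac12$ in \eqref{PA} gives
\[
\A\gtrsim\ep^2\iint\frac{d\xi\,d\eta}{(|\z_2|+m_3)^2}\gtrsim\ep^2L .
\]
On the other hand $2\A\le|P_2-P_1|\,|P_3-P_1|$. The upper bounds therefore force $|P_2-P_1|\asymp\ep$, $|P_3-P_1|\asymp\ep L$ and $\A\asymp\ep^2L$. The estimates for $\sigma$ follow. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{bulk}}\label{appbulk}
Let $w=N\mu$ with $\mu$ in a compact subset of $\Pi^3$. By \eqref{R} and \eqref{sep}, all distances between centres are $\asymp N^{1/3}$. Then $\Psi_p(r_p)\asymp1$ gives $r_p\asymp N^{-1/3}$.

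The polynomial $V-\prod_p(x-o_p)$ has degree at most three, and by \eqref{koebe} it is $O(N^{2/3})$ at the four centres. By Lagrange interpolation and Rouch\'e's theorem, $V$ has a zero $\tau_p=o_p+O(N^{-1/3})$ for each $p$. The zeros add up to $0$, so they are $O(N^{1/3})$. Hence the maps
\[
\Phi_N(\mu)=\Big(N^{-2/3}T(N\mu),\ \sum\mu_j,\ N^{-4/3}\Lambda(N\mu)\Big)
\]
form a normal family, and the zeros of the corresponding quartics stay separated.

Join $\tau_0$ to $\tau_j$ by the straight segment from $0$ to $2\pi iw_j$ in $S_j$. Replace its two ends, where $\eta_*$ is below a large constant, by Euclidean segments to $\tau_0$ and $\tau_j$. By \eqref{koebe} this arc meets no other zero, and with the appropriate sign
\[
\frac1{\pi i}\int_{\tau_0}^{\tau_j}\sqrt V\,dx=w_j+O(1).
\]
The arcs depend continuously on $\mu$. At $\mu_0$ the cyclic symmetry gives $V=x^4+2Nx$, and the three reflections show that the arcs are straight. Thus $Z(\Phi_N(\mu))=\mu+O(1/N)$, where $Z$ is continued along $\Phi_N$ from $\Phi_N(\mu_0)=(0,1,0)$.

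Every limit $\Phi_0$ of a subsequence satisfies $Z\circ\Phi_0=\mathrm{id}$ and $\Phi_0(\mu_0)=(0,1,0)$. So $Z$ is locally invertible along $\Phi_0$, and $\Phi_0$ is unique by the identity theorem. Applying the local inverse of $Z$ gives $\Phi_N=\Phi_0+O(1/N)$. Homogeneity follows from the definition of $\Phi_N$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{excl}}\label{appexcl}
It is enough to show that $m_2$ is bounded. Then two entries of $k$ are bounded, and by \eqref{lim} and \eqref{sym} they are $k_2,k_3$. So suppose that $m_2\to\infty$, and renumber the strips so that $\kappa_j=m_j$. We pass to subsequences freely.

\emph{The limiting potential.} Put $\hat x=(x-o_0)/R_2$ and $\hat V(\hat x)=(R_2/m_2)^2V(x)$. Since $\Psi_p(r_p)\asymp1$ and $\Psi_p(R_2)\gtrsim m_2$, we have $r_p/R_2\to0$. By \eqref{koebe}, Lemma \ref{prod} and \eqref{R},
\[
|\hat V(\hat x)|\lesssim\frac{R_2}{R_1}\prod_p\big(|\hat x-\hat o_p|+o(1)\big).
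\]
The rescaled centres converge, except that $\hat o_1\to\infty$ if $N/m_2\to\infty$. So $\hat V$ tends to a polynomial $Q=c\prod(\hat x-\hat o_p)$, the product being over the finite limits. By \eqref{sep} only $\hat o_0$ and $\hat o_3$ can merge, so $Q$ has no triple zero unless $c=0$.

On each strip with $m_j\asymp m_2$, the coordinate $\hat x$ is a locally bounded function of $\hat\z=\z_j/m_2$, by Lemma \ref{geo}(b). By \eqref{koebe} its limit satisfies $4Q\,(d\hat x/d\hat\z)^2=1$. Hence $c\ne0$. The segment from $0$ to $2\pi i\kappa_j$ converges to an arc on which $\Re(\sqrt Q\,d\hat x)=0$. By Lemma \ref{geo}(b) again, this arc joins $\hat o_0$ to $\hat o_j$. So the zeros of $Q$ are connected by a tree of such arcs.

\emph{Its form.} By hypothesis and \eqref{infl}, one zero of $V''$ is $x_*=(N/4)^{1/3}(1+O(N^{-4/5}))$. Then $V'(x_*)=O(N^{1/5})$ and $V'(-x_*)\asymp N$. By \eqref{R}, the corresponding values of $\hat V'$ are $O(m_2^{-4/5})$ and $\asymp(N/m_2)^{4/5}$. If $Q$ is quartic, both zeros of $\hat V''$ converge. If $Q$ is cubic, one of them converges, and it must be the first, because $\hat V'$ is unbounded at the second. After a translation we therefore have
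\[
Q=Q_0+E,\qquad Q_0=\alpha\hat x^4+\beta\hat x^3,\qquad\alpha\ge0,\quad\beta>0 .
\]
If $\alpha>0$, the two zeros of $Q_0$ are joined by a real segment on which $\Re(\sqrt{Q_0}\,d\hat x)=0$.

\emph{The contradiction.} We show that $E=0$. This is an instance of the known uniqueness of Boutroux curves, and we include a proof. Let $H=\Re\int\sqrt Q\,d\hat x$, integrated from the tree, and define $H_0$ in the same way from $Q_0$. Then $H/\sqrt Q$ is single valued and locally bounded, and $\bar\partial(H/\sqrt Q)=\bar Q/(2|Q|)$. The same holds for $Q_0$. At infinity $H-H_0=O(1)$, and so $H/\sqrt Q-H_0/\sqrt{Q_0}=O(|\hat x|^{-3/2})$. Stokes' theorem gives
\[
\lim_{r\to\infty}\iint_{|\hat x|<r}\Big(\frac{\bar Q}{|Q|}-\frac{\bar Q_0}{|Q_0|}\Big)=0 .
\]
Multiply by $E=Q-Q_0$ and take real parts. The integrand becomes $(|Q|+|Q_0|)(1-\cos\arg(Q/Q_0))\ge0$. So $Q/Q_0$ is positive almost everywhere, hence constant, and $E=0$. Then $Q$ has a triple zero, which is impossible. \hfill$\blacksquare$

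\end{document}
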